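\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A compact action with no Cantor or minimal realization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We construct a continuous action of a Kazhdan group on a compact metrizable space, with all orbits infinite, whose orbit relation is not Borel isomorphic to the orbit relation of any zero-dimensional or minimal compact system, whatever the acting group. This answers a question of Frisch, Kechris, Shinko and Vidny\'anszky in the negative.
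\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Up to Borel isomorphism, every countable Borel equivalence relation comes from a continuous action of a countable group on a zero-dimensional Polish space. If it comes from a continuous action on a compact metrizable space, it is said to have a \emph{compact action realization}. Frisch, Kechris, Shinko and Vidny\'anszky \cite{FKSV} found such realizations for aperiodic non-smooth hyperfinite relations, for compressible universal relations and for free parts of shifts. All of these are zero-dimensional, and in the first two cases they are minimal. They asked \cite[Problem 3.2.11]{FKSV} whether a relation with a compact action realization always has one on the Cantor set. We show that it need not, and that it need not have a minimal one either.

The obstruction is a lack of markers. Markers underlie the minimal models of zero-dimensional systems \cite{D,FH} and the zero-dimensional extensions of \cite{L}. Aperiodic homeomorphisms without markers were obtained from Borsuk--Ulam theorems in \cite{S,TTY,DL}; our starting space is a product of free complexes, as in Dranishnikov and Levin \cite{DL}. Those results concern one given topology and one given group. Here the lack of markers has to survive a change of both. We arrange this by coding points into their stabilizers in a profinite group, in the spirit of Vershik's totally nonfree actions \cite{V}. Property (T) is then used in the manner of \cite{Hj,Io,AE}. Our action is not free, and its group is not amenable. In particular, we do not settle the question of zero-dimensional models for aperiodic homeomorphisms discussed in \cite{DK}.

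\subsection{Basic notions}
A \emph{system} $(Y,\Delta)$ is an action of a countable group by homeomorphisms of a compact metrizable space. Invariant measures are always Borel probability measures. A Borel set is \emph{full} if its complement is null for each of them.

\begin{defn}
Two systems are \emph{orbit equivalent on full sets} if there is a Borel bijection between full invariant subsets which maps orbits onto orbits.
\end{defn}

Such a bijection identifies the invariant measures of the two systems. Neither the groups nor the topologies on the sets of measures are required to match.

\begin{defn}
A system $(Y,\Delta)$ \emph{has small markers} if for every $\eta>0$ some open set meets all orbits and has measure less than $\eta$ for all invariant measures.
\end{defn}

\begin{thm}\label{main}
There is a system $(X,\Gamma)$, with all orbits infinite and $\Gamma$ a Kazhdan group, such that no system which is orbit equivalent to it on full sets has small markers. Consequently, no such system is zero-dimensional or minimal.
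\end{thm}

The rest of this section collects the tools. We build $X$ in Section~\ref{space}. In Section~\ref{iso} we show that functions continuous in any other realization are almost continuous on an open part of $X$. Section~\ref{end} derives a contradiction from small markers.

\subsection{The group}
Let
\[
R=\F_2\langle x,y\rangle/(xy^pxy^p:p\geq0).
\]
The words $y^{p_0}xy^{p_1}x\cdots xy^{p_k}$ with $p_1>\dots>p_k$ form a basis of $R$, and all other words are zero. Let $\hat R$ be the ring of formal series in these words. Let $J^n\subset\hat R$ be the closed span of the words of length at least $n$, and put $J=J^1$. Let $I\subset J^3$ be the closed span of the words containing $x$ at least twice.

The group $\mathrm{EL}_3$, generated by the elementary matrices $e_{ij}(r)$, has property (T) over every finitely generated unital ring \cite{EJ}. Hence so does the finite index subgroup
\[
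\Gamma=\mathrm{EL}_3(R)\cap(1+M_3(J))
\]
of $\mathrm{EL}_3(R)$. Fix a finite symmetric generating set $\Sigma$ of $\Gamma$. There is $\kappa$ such that in every unitary representation of $\Gamma$
\begin{equation}\label{gap}
\|v-Pv\|^2\leq\kappa\max_{s\in\Sigma}\|sv-v\|^2,
\end{equation}
where $P$ is the projection onto the invariant vectors.

Let $G$ be the closure of $\Gamma$ in $1+M_3(J)$, let $\m$ be its Haar measure, and put $G_n=G\cap(1+M_3(J^n))$. This is a finitely generated pro-$2$ group, so it has finitely many open subgroups of each index. For an open subgroup $U$, let $\Phi(U)$ be the closed subgroup generated by the squares and commutators of $U$. Then $\Phi(G_n)\subset G_{2n}$, and every open subgroup of index $2^c$ contains $\Phi^c(G)$.

\begin{lem}\label{group}
We have $1+M_3(I)\subset G$, and $G_{2^{s+1}}\subset\Phi^s(G)$ for all $s\geq0$.
\end{lem}
\begin{proof}
Let $G^+$ consist of the matrices in $1+M_3(J)$ whose image over the commutative ring $\F_2[[y]][x]/(x^2)$ has determinant $1$. It contains $G$ and $1+M_3(I)$. Let $\mathfrak g_m$ be the space of homogeneous matrices of degree $m$ whose trace vanishes in this commutative ring. If $g\in G^+$ and $g-1\in M_3(J^m)$, then the degree $m$ term of $g-1$ lies in $\mathfrak g_m$.

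Let $m\geq3n\geq3$. We claim that $\mathfrak g_m$ is spanned by the brackets $[E_{ij}u,E_{kl}v]$, where $i\neq j$, $k\ne l$, and $u,v$ are words of length at least $n$ with total length $m$. These brackets give all off-diagonal matrices. For $i\ne j$ we also have
\[
[E_{ij}u,E_{ji}v]=E_{ii}uv+E_{jj}vu.
\]
Thus, modulo brackets, we may change the diagonal position of a word while rotating it cyclically by any $r\in[n,m-n]$. Take two such steps, with $r\in\{n,n+1\}$ and then $r=m-n$. This shows that $E_{ii}w$ depends, modulo brackets, only on the rotation class of $w$. If $w$ contains $x$ twice, then some rotation of $w$ is zero, because the runs of $y$ cannot decrease strictly all around a circle. The two remaining classes, those of $y^m$ and $xy^{m-1}$, are independent in the commutative ring. This proves the claim.

The identity $[e_{ij}(u),e_{jk}(v)]=e_{ik}(uv)$ shows inductively that $e_{ij}(w)\in\Phi^s(G)$ for words $w$ of length at least $2^s$. By the claim, commutators of these elements generate every leading term of degree at least $3\cdot2^s$. Successive approximation gives
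\[
G^+\cap(1+M_3(J^{3\cdot 2^s}))\subset\Phi^{s+1}(G).
\]
Both assertions follow.
\end{proof}

\subsection{Functionals and their stabilizers}
Let $V$ be the space of continuous linear functionals on the space $\hat R^3$ of rows. A functional is nonzero on finitely many basis vectors $we_i$. The words $w$ which occur there form its \emph{support}, and their largest length is its \emph{degree}. For a subspace $\Lambda\subset V$, let $\Lambda[n]$ consist of its elements of degree less than $n$.

The group $G$ acts on $V$ by $(g\lambda)(\rho)=\lambda(\rho g)$. The support of $g\lambda$ consists of prefixes of words in the support of $\lambda$, and $G_n$ fixes $V[n]$ pointwise. For a word $w$ put $(\partial_w\lambda)(\rho)=\lambda(w\rho)$. The operators $\partial_w$ commute with $G$. We use three $G$-invariant subspaces:
\begin{itemize}
\item $T$, the functionals supported on powers of $y$;
\item $B$, those supported on words with at most one $x$;
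\item $V_0$, those supported on words $v$ with $xv\neq0$.
\end{itemize}
Note that $B$ is the annihilator of the rows with entries in $I$, and that $\dim B[n]\leq3n^2$.

For $\lambda\in V_0$, let $y^rx\cdot\lambda$ be the functional which is supported on words beginning with $y^rx$ and is mapped to $\lambda$ by $\partial_{y^rx}$. If $r$ exceeds the degree of $\lambda$, then $y^rx\cdot\lambda\in V_0$. Evaluating on basis vectors, we obtain
\begin{equation}\label{prefix}
g(y^rx\cdot\lambda)\in y^rx\cdot g\lambda+T\qquad(g\in G).
\end{equation}

Call a subspace $\Lambda\subset V$ \emph{admissible} if it contains $B$ and is closed under all $\partial_w$. Its annihilator $\Lambda^\perp$ is then a closed left $\hat R$-module of rows with entries in $I$. By Lemma~\ref{group}, the pointwise stabilizer of $\Lambda$ in $G$ is
\[
H(\Lambda)=\{1+a:\text{ all rows of $a$ lie in }\Lambda^\perp\}.
\]
In particular, $H(\Lambda)$ determines $\Lambda$.

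\begin{lem}\label{stab}
Let $\Lambda$ be admissible.
\begin{enumerate}
\item The pointwise stabilizer of $\Lambda[n]$ is $H(\Lambda)G_n$, and
\[
\dim\Lambda[n]-3n^2\leq\log_2[G:H(\Lambda)G_n]\leq3\dim\Lambda[n].
\]
\item If a closed subgroup $H$ contains $H(\Lambda)$, then $\Lambda'=\bigcap_{h\in H}h\Lambda$ is admissible and $H(\Lambda')\subset H$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the identity
\begin{equation}\label{split}
1+a+a'=(1+a)\bigl(1+(1+a)^{-1}a'\bigr).
\end{equation}
If $g$ fixes $\Lambda[n]$, then $g=1+a+a'$ with $1+a\in H(\Lambda)$ and $a'\in M_3(J^n)$. By \eqref{split}, $g\in H(\Lambda)G_n$; the converse is clear. Since $\Lambda[n]$ is closed under all $\partial_w$, the coset $gH(\Lambda)G_n$ is described exactly by the values $\lambda(e_ig)$, where $\lambda\in\Lambda[n]$ and $i\leq3$. This gives the upper bound. For the lower bound, let the first row of $g-1$ run over all rows with entries in $I$, the other rows being zero. We get $2^{\dim\Lambda[n]-\dim B[n]}$ different cosets.

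In (2), each $h\Lambda$ is admissible and $H(h\Lambda)=hH(\Lambda)h^{-1}\subset H$. The annihilator of $\Lambda'$ is the closure of the sum of the modules $(h\Lambda)^\perp$. By \eqref{split}, the groups $H(h\Lambda)$ generate a dense subgroup of $H(\Lambda')$.
\end{proof}

\subsection{Two consequences of property (T)}
Throughout, $O(\eps)$ denotes a quantity bounded by $\eps$ times a constant depending only on $\Gamma$ and $\Sigma$, and $\eps$ is small enough in terms of these constants. Distributions on finite sets are compared in total variation.

\begin{lem}\label{round}
Let $H\subset G$ be a closed subgroup of infinite index and $Q$ a set whose cardinality $q$ is a power of $2$. Let $\varphi\colon G\to Q$ be measurable and right $H$-invariant, with distribution within $\eps$ of the uniform one. Suppose that for each $s\in\Sigma$ there is a map $\alpha_s\colon Q\to Q$ such that $\varphi(sg)=\alpha_s\varphi(g)$ off a set of measure $\eps$. Then $\varphi$ agrees off a set of measure $O(\eps)$ with a surjection $\psi\colon G\to Q$ whose level sets are the left cosets of an open subgroup containing $H$.
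\end{lem}
\begin{proof}
Since $G/H$ is nonatomic, a change of $\varphi$ on a set of measure $O(\eps)$ makes its distribution uniform. The set $K=\{(g,g'):\varphi(g)=\varphi(g')\}$ has measure $1/q$, and each $s\in\Sigma$, acting diagonally, moves it by $O(\eps)/q$. The projection of its indicator onto the invariant functions is $1-d$, where
\[
d(g,g')=\m\{h:\varphi(hg)\neq\varphi(hg')\}
\]
is a continuous left invariant pseudometric. By \eqref{gap},
\[
\|1-d-1_K\|_2^2=O(\eps)/q.
\]
Therefore every ball $\{d(g,\cdot)<0.1\}$ has measure $(1+O(\eps))/q$, whereas the annulus $\{0.1\leq d(1,\cdot)\leq0.9\}$ has measure $O(\eps)/q$. The annulus cannot contain such a ball, so $d$ omits the interval $[0.2,0.8]$. Hence $U=\{d(1,\cdot)<0.2\}$ is an open subgroup. It contains $H$ and has measure $(1+O(\eps))/q$. Its index is a power of $2$, so it equals $q$.

The relation $gU=g'U$ differs from $K$ by a set of measure $O(\eps)/q$. Thus the numbers $p_{ij}=\m\{\varphi=i,\ gU=j\}$ satisfy $\sum p_{ij}^2\geq(1-O(\eps))/q$, and so $\sum_j\max_ip_{ij}\geq1-O(\eps)$. The pairs with $p_{ij}>1/(2q)$ form a partial matching of mass $1-O(\eps)$. Extending it to a bijection $G/U\to Q$ gives $\psi$.
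\end{proof}

\begin{lem}\label{conj}
Suppose that $G$ has two continuous transitive actions on a finite set $Q$, and that each $s\in\Sigma$ acts in the same way in both on all but $\eps|Q|$ points. Then the actions are conjugate by a bijection which moves $O(\eps)|Q|$ points.
\end{lem}
\begin{proof}
Apply \eqref{gap} to the indicator of the diagonal of $Q\times Q$, and take the set where its projection exceeds $1/2$. This set is invariant and differs from the diagonal in $O(\eps)|Q|$ points. By transitivity, its rows all have the same size, and so do its columns. This size must be $1$.
\end{proof}

\subsection{A Borsuk--Ulam lemma}
Let $E_k$ be the join of $N_k$ copies of $G/G_k$. It is a finite free $G/G_k$-complex, and we regard it as a $G$-space.

\begin{lem}\label{BU}
Given positive integers $d_1,d_2,\dots$, the numbers $N_k$ can be chosen so that, for every $l$, every continuous map $\prod_{k>l}E_k\to\R^{d_l}$ is constant on some orbit of $G_l$.
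\end{lem}

We follow Bartsch \cite{B} in deriving such a statement from Carlsson's solution of the Segal conjecture \cite{C}. We use it in the following form \cite{AHJM}. Let $K$ be a finite group, $A$ a finite $K$-complex and $W$ a real representation of $K$. Let $\pi^W_K(A)$ be the finitely generated group of stable $K$-maps $A_+\to S^W$, and let $\mathcal I$ be the augmentation ideal of the Burnside ring. Then the projection $A\times EK\to A$ induces an isomorphism of pro-groups
\[
\{\pi^W_K(A)/\mathcal I^j\pi^W_K(A)\}_j\longrightarrow\{\pi^W_K(A\times A')\}_{A'},
\]
where $A'$ runs over the finite subcomplexes of $EK$.

If $K$ is a $2$-group, a power of $\mathcal I$ lies in twice the Burnside ring. For each $r$ and all large $A'$, the quotient map from $\pi^W_K(A)$ to $\pi^W_K(A)/2^r$ therefore factors through $\pi^W_K(A\times A')$. So an element not divisible by $2^r$ keeps this property on $A\times A'$.

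\begin{proof}[Proof of Lemma~\ref{BU}]
For $m\geq l$ put $K_m=G_l/G_m$ and $A_m=\prod_{l<k\leq m}E_k$. Let $W_m$ be the representation on the functions $K_m\to\R^{d_l}$ with zero sum. Let $a_m\in\pi^{W_m}_{K_m}(A_m)$ be the Euler class, represented by $(A_m)_+\to S^0\to S^{W_m}$. We arrange that $a_m$ is not divisible by some power of $2$.

For $m=l$ the class is $1\in\mathbb Z$. Suppose that $a_{m-1}$ is not divisible by $2^r$, and let $a'\in\pi^{W_m}_{K_m}(A_{m-1})$ be the Euler class. Passing to fixed points of $G_{m-1}/G_m$ in representing maps is a homomorphism which sends $a'$ to $a_{m-1}$. Hence $a'$ is not divisible by $2^r$. The joins of copies of $G/G_m$ exhaust a model of $EK_m$, so the same holds for the pull-back $a_m$ of $a'$ if $N_m$ is large. At stage $m$ only finitely many $l$ have to be considered.

A map $A_m\to\R^{d_l}$ which is constant on no orbit yields an equivariant map $A_m\to W_m\setminus\{0\}$, which forces $a_m=0$. This proves the lemma for maps depending on finitely many coordinates. The general case follows by uniform approximation and compactness.
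\end{proof}

From now on the $N_k$ are those given by Lemma~\ref{BU} for
\[
d_l=[G:G_l]\,(16[G:G_l]+1).
\]

\subsection{Markers}
The first part of the next lemma is Krieger's greedy argument; for its version for free group actions see \cite[\S1.6]{FH}. Vectors in $\R^k$ are measured in the $\ell^1$ norm $|\cdot|$.

\begin{lem}\label{markers}
Let $(Y,\Delta)$ be a system with no finite orbits.
\begin{enumerate}
\item If it is zero-dimensional or minimal, then it has small markers.
\item If it has small markers, then for every $\eta>0$ there is a continuous map $F=(F_1,\dots,F_k)$ from $Y$ to probability vectors such that, for every invariant measure $\nu$,
\[
\nu\{F\text{ is not a basis vector}\}<\eta,\qquad \nu\{F_i>0\}<\eta\quad(i\leq k).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) For each $n$, every point has a neighborhood with $n$ disjoint translates. In the minimal case one such neighborhood suffices. In the zero-dimensional case, cover $Y$ by clopen sets $Y_1,\dots,Y_r$ and take $n$-element sets $\Delta_i\subset\Delta$ such that the sets $\delta Y_i$, $\delta\in\Delta_i$, are disjoint. Define inductively
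\[
O_i=\Bigl\{\omega\in Y_i:\Delta_i\omega\cap\bigcup_{j<i}\Delta_jO_j=\varnothing\Bigr\}.
\]
The clopen sets $\delta O_i$, for $i\leq r$ and $\delta\in\Delta_i$, are disjoint. Hence $\bigcup O_i$ has measure at most $1/n$, and it meets all orbits.

(2) Take an open set $O$ as in the definition. By compactness there are a continuous $\chi\colon Y\to[0,1]$ vanishing off $O$ and $\delta_1,\dots,\delta_k\in\Delta$ such that $\max_i\chi(\delta_i\omega)=1$ for all $\omega$. Put
\[
\beta_i(\omega)=\min\{1,\max\{0,k\chi(\delta_i\omega)-i+1\}\},\qquad F_i=\beta_i\prod_{j<i}(1-\beta_j).
\]
At each point some $\beta_i$ equals $1$, so $\sum F_i=1$. The set $\{0<\beta_i<1\}$ is a translate of $\{(i-1)/k<\chi<i/k\}$, and the latter sets are disjoint subsets of $O$. Finally, $\{F_i>0\}\subset\delta_i^{-1}O$.
\end{proof}

\section{The space}\label{space}

Let
\[
Z=\prod_{k\geq1}(E_k\times[0,1]),
\]
and write $t_k(z)$ for the coordinates in $[0,1]$. The group $G$ acts freely on $Z$, leaving the $t_k$ unchanged. We assign a subgroup $H_z\subset G$ to each $z\in Z$, and obtain $X$ by collapsing the sets $H_zz$.

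A \emph{bump of order $k$} is a continuous function $\chi\colon Z\to[0,2]$ which depends only on the first $k$ factors and whose closed support is disjoint from its translates by elements outside $G_k$. Fix a countable family of bumps such that every neighborhood of every $z$ supports members of arbitrarily high order with $\chi(z)=2$.

Consider the pairs $(\chi,L)$, where $\chi$ is a bump of order $k$ from this family and $L$ is a subspace of $V_0[k]$. List them as $(\chi_j,L'_j)$, $j\geq2$, so that each pair occurs infinitely often and the order $k_j$ of $\chi_j$ is less than $j$. We define inductively powers of two $q_j$, intervals of integers $A_j=[q_j,2q_j)$ and spaces $L_j\in\{L_j',0\}$. Starting with $q_1=1$, take
\begin{equation}\label{qj}
q_j\geq\max\Bigl\{2k_j,\ jq_{j-1},\ \sum_{2\leq i<j}q_i\dim L_i\Bigr\}.
\end{equation}
Say that $j$ is \emph{active at $z$ in position $g$} if $\chi_j(g^{-1}z)>t_j(z)$. For $p\in A_j$ put
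\begin{align*}
S_z(p)&=gL_j\quad\text{if $j$ is active at $z$ in position $g$},\\
\hat S_z(p)&=gL_j\quad\text{if }g^{-1}z\in\supp\chi_j.
\end{align*}
In all other cases these spaces are zero. They are well defined, since $g$ is unique modulo $G_{k_j}$, which fixes $L_j$. The inductive rule is that $L_j=L_j'$ if
\begin{equation}\label{rule}
L_j'\subset T\oplus\bigoplus_{p<q_j}y^px\cdot S_z(p)\quad\text{for all }z\in\supp\chi_j,
\end{equation}
and $L_j=0$ otherwise. Finally, let
\begin{align*}
M_z&=T\oplus\bigoplus_py^px\cdot S_z(p)\subset V_0,\\
\Lambda_z&=T\oplus\bigoplus_ry^rx\cdot M_z=B\oplus\bigoplus_{r,p}y^rx\cdot\bigl(y^px\cdot S_z(p)\bigr).
\end{align*}
Define $\hat\Lambda_z\supset\Lambda_z$ in the same way from $\hat S_z$.

By \eqref{prefix}, $gM_z=M_{gz}$ and $g\Lambda_z=\Lambda_{gz}$. Together with \eqref{rule} this gives $S_z(p)\subset\hat S_z(p)\subset M_z$. Hence $M_z\subset\Lambda_z$, and $\Lambda_z$ and $\hat\Lambda_z$ are admissible. Note also that
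\begin{equation}\label{strip}
\partial_{xy^px}\Lambda_z=S_z(p),\qquad\partial_{xy^px}\hat\Lambda_z=\hat S_z(p).
\end{equation}
We put $H_z=H(\Lambda_z)$, so that $H_{gz}=gH_zg^{-1}$.

\begin{lem}\label{props}
Let $z\in Z$ and $n\geq1$.
\begin{enumerate}
\item For $z'$ near $z$ we have $\Lambda_z[n]\subset\Lambda_{z'}[n]\subset\hat\Lambda_z[n]$.
\item If $t_j(z)<1$ for all $j$, then every neighborhood of $z$ contains a nonempty open set of points $z'$ with $\Lambda_{z'}[n]=\Lambda_z[n]$.
\item Given a finite-dimensional $L\subset M_z$ and a neighborhood of $z$, there are infinitely many $j$, active at $z$ in position $1$, such that $L_j=L$ and $\chi_j$ is supported in this neighborhood.
\item $H_zG_{2n}$ is normal in $H_zG_n$, and the quotient is elementary abelian.
\end{enumerate}
\end{lem}
\begin{proof}
The space $\Lambda_z[n]$ depends only on the $S_z(p)$ with $p<n$, hence on finitely many indices $j$, say $j\leq m$. Activity is an open condition and supports are closed, which gives (1).

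For (2), increase $t_2,\dots,t_m$ by small amounts, each much smaller than the next. The function $\chi_j$ does not depend on $t_i$ for $i\geq j$. So the inequalities $\chi_j(g^{-1}z)>t_j$ persist, while the inequalities $\chi_j(g^{-1}z)\leq t_j$ become strict. All of them then persist on an open set.

In (3), the inclusion $L\subset M_z$ involves finitely many active indices, so it holds on a neighborhood of $z$. Take a bump $\chi$ of high order supported in both neighborhoods, with $\chi(z)=2$. Every late occurrence of $(\chi,L)$ in the list satisfies \eqref{rule}.

For (4), if $A_j$ contains a number below $2n$, then $k_j<n$ by \eqref{qj}. So for $g\in G_n$ we have $S_{gz}(p)=S_z(p)$ whenever $p<2n$, and hence $g\Lambda_z[2n]=\Lambda_z[2n]$. By Lemma~\ref{stab}, $G_n$ normalizes $H_zG_{2n}$. The quotient in question is thus an image of $G_n/G_{2n}$.
\end{proof}

The relation $\{(z,hz):h\in H_z\}$ is a $G$-invariant equivalence relation on $Z$, and it is closed by Lemma~\ref{props}(1). \emph{Let $X$ be the quotient space}, and let $[z]$ denote the class of $z$. Then $X$ is a compact metrizable $G$-space, and the stabilizer of $[z]$ is $H_z$. Since $H_z\subset1+M_3(I)$, the $G$-orbits are infinite. So are the $\Gamma$-orbits, which are dense in them.

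Let $\mu_z$ be the image of $\m$ under $g\mapsto[gz]$. Every $\Gamma$-invariant measure on $X$ is $G$-invariant. Hence it is an integral of the measures $\mu_z$, which are ergodic and nonatomic.

\begin{lem}\label{moved}
If $g\notin H_z$, then there are spaces $L\subset M_z$ of arbitrarily large finite dimension with no nonzero $g$-invariant subspace. Moreover, $H_z$ is its own normalizer.
\end{lem}
\begin{proof}
If $\lambda\in M_z$, then $y^px\cdot\lambda\in M_z$ for arbitrarily large $p$, by Lemma~\ref{props}(3). Thus $M_z$ generates $\Lambda_z$ under the operators $\partial_w$, and so $g$ moves some $\lambda\in M_z$. Take a large $i$, active at $z$ in position $1$, with $L_i=\{0,\lambda\}$. Put
\[
L=\operatorname{span}\{y^px\cdot\lambda:p\in A_i\}\subset M_z.
\]
Its dimension is $q_i$. If $L'\subset L$ is $g$-invariant, then each $\partial_{y^px}L'$ is a $g$-invariant subspace of $\{0,\lambda\}$, hence zero. So $L'=0$.

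By Lemma~\ref{props}(3) and \eqref{strip}, $L=\partial_{xy^px}\Lambda_z$ for some $p$. If $g$ normalized $H_z$, it would preserve $\Lambda_z$ and therefore $L$, which is impossible.
\end{proof}

The next proposition says that the orbit of a point can be recognized from the growth of its stabilizer's index, and that no part of the orbit can be collapsed without this being detected.

\begin{prop}\label{rigid}
Let $z,z'\in Z$, and let $H\supset H(\hat\Lambda_z)$ be a closed subgroup. Suppose that for some positive integer $C$ and all large powers of two $n$
\begin{equation}\label{growth}
[G:H_{z'}G_n]\leq[G:HG_{Cn}].
\end{equation}
Then $z'\in Gz$ and $H\subset H_z$.
\end{prop}
\begin{proof}
Let $\Lambda=\bigcap_{h\in H}h\hat\Lambda_z$. By Lemma~\ref{stab}, this space is admissible and $H(\Lambda)\subset H$. We first prove the following claim:
\begin{quote}
if $j$ is large and active at $z'$, and $\dim L_j>240C^2$, then $\partial_{xy^px}\Lambda\neq0$ for some $p\in A_j$.
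\end{quote}
Suppose not, and put $n=8q_j$. For large $j$ we have $Cn<q_{j+1}$. An element of $\Lambda[Cn]$ has the form
\[
\beta+\sum_{r,p<Cn}y^rx\cdot(y^px\cdot\lambda_{r,p}),
\]
where $\beta\in B[Cn]$ and $\lambda_{r,p}\in\partial_{xy^px}\Lambda\subset\hat S_z(p)$. Only the terms with $p<q_j$ can be nonzero. By \eqref{qj},
\[
\dim\Lambda[Cn]\leq3C^2n^2+Cnq_j\leq4C^2n^2.
\]
By Lemma~\ref{stab}, the binary logarithm of the right side of \eqref{growth} is at most $12C^2n^2$.

On the other hand, $\Lambda_{z'}[n]$ contains $y^rx\cdot(y^px\cdot S_{z'}(p))$ for all $r<4q_j$ and $p\in A_j$. Its dimension is thus at least $n^2\dim L_j/16$. So the binary logarithm of the left side of \eqref{growth} exceeds $(15C^2-3)n^2\geq12C^2n^2$. This proves the claim.

Suppose that $z'\notin Gz$. Apply Lemma~\ref{props}(3) at $z'$, with a large subspace of $T$ and a neighborhood disjoint from $Gz$. For the resulting indices $j$ we have $\hat S_z(p)=0$ on $A_j$, contrary to the claim and \eqref{strip}. Thus $z'\in Gz$.

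Suppose now that $g\in H\setminus H_z$. Take $L$ from Lemma~\ref{moved} with $\dim L>240C^2$. Take a large $j$, active at $z$ in position $1$, with $L_j=L$. It is also active at $z'$. For $p\in A_j$, the space $\partial_{xy^px}\Lambda$ is a $g$-invariant subspace of $\hat S_z(p)=L$, so it is zero. Again this contradicts the claim.
\end{proof}

\section{Isomorphisms}\label{iso}

Let $(Y,\Delta)$ be orbit equivalent to $(X,\Gamma)$ on full sets. We identify these sets, so that the two systems have the same orbits there and the same invariant measures. Functions on one space are regarded as functions on the other, defined almost everywhere for every invariant measure. Topological notions for such functions, and limits of measures, refer to the topology of $Y$.

\begin{prop}\label{cont}
For every small $\eps>0$ there are a nonempty $G$-invariant open set $\Omega\subset Z$ and a $G$-invariant dense subset $D\subset\Omega$ with the following property. Let $F$ be a continuous map from $Y$ to the probability vectors in some $\R^k$, and let $z\in\Omega$ satisfy $t_j(z)<1$ for all $j$. Then there is a locally constant map $f$ from $G$ to probability vectors such that
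\[
\int_G|F([gz''])-f(g)|\,dg=O(\eps)
\]
for all $z''\in D$ close enough to $z$.
\end{prop}

The point is that $\Omega$ and the implied constant do not depend on $F$.

\begin{proof}
STEP 1. \emph{The choice of $D$.} Fix a countable basis of $Y$ closed under finite unions. A \emph{scheme} assigns to every $s\in\Sigma$ a compact set $K_s$ and a map $\theta_s\colon K_s\to Y$ of the following kind: $K_s$ is a finite disjoint union of closures of basic sets, and on each of these $\theta_s$ coincides with an element of $\Delta$. There are countably many schemes.

Each $s$ agrees with elements of $\Delta$ on the pieces of a countable Borel partition. By regularity of $\mu_z$, for every $z\in Z$ some scheme satisfies
\begin{equation}\label{scheme}
\mu_z\{\omega\in K_s:\theta_s\omega=s\omega\}>1-\eps\qquad(s\in\Sigma).
\end{equation}
By the Baire theorem there is one scheme for which the $G$-invariant set of points satisfying \eqref{scheme} is somewhere dense. Fix this scheme. Let $\Omega$ be the interior of the closure of that set, and let $D$ be the part of the set lying in $\Omega$.

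\smallskip
STEP 2. \emph{Limit measures.} Let $z_n\in D$ converge to $z\in\Omega$. Fix a nonprincipal ultrafilter; ``for most $n$'' will refer to it. Let $\nu$ be the limit of $\mu_{z_n}$ along this ultrafilter. It is $\Delta$-invariant, hence $\Gamma$-invariant.

We will use the following observation. Let $\varphi\colon Y\to Q$ be Borel, with $Q$ finite. Suppose that there are maps $\alpha_s\colon Q\to Q$ such that $\varphi\theta_s=\alpha_s\varphi$ on $K_s$ off a set of $\nu$-measure $O(\eps)$. Then there is $\varphi'\colon Y\to Q$, continuous $\nu$-almost everywhere, such that $\nu\{\varphi'\neq\varphi\}<\eps$ and
\begin{equation}\label{transfer}
\mu_{z_n}\{\omega:\varphi'(s\omega)\neq\alpha_s\varphi'(\omega)\}=O(\eps)\quad\text{for most }n.
\end{equation}
Indeed, $\varphi$ can be approximated arbitrarily well in measure by maps $\varphi'$ which are continuous almost everywhere. Each $\theta_s$ is continuous and consists of finitely many measure preserving pieces. So if the approximation is good enough, the set $\{\omega\in K_s:\varphi'\theta_s\omega\neq\alpha_s\varphi'\omega\}$ has measure $O(\eps)$, and it differs from its closure by a null set. Now \eqref{transfer} follows from the portmanteau theorem and \eqref{scheme}.

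Apply the observation to the indicator of an invariant Borel set $A$, with $\alpha_s$ the identity. By \eqref{gap} and ergodicity of $\mu_{z_n}$, the set $\{\varphi'=1\}$ has $\mu_{z_n}$-measure $O(\eps)$ or $1-O(\eps)$ for most $n$. The same then holds for $\nu(A)$. As $A$ is arbitrary, the ergodic decomposition of $\nu$ has an atom of mass $1-O(\eps)$. That is, for some $z'\in Z$,
\begin{equation}\label{atom}
\nu\geq(1-O(\eps))\mu_{z'}.
\end{equation}

\smallskip
STEP 3. \emph{Transfer of finite factors.} For an open subgroup $U\supset H_{z'}$, define $\varphi_U([gz'])=gU$ on the $G$-orbit of $[z']$, and extend it by a constant to a map $Y\to G/U$. Put $U_n=H_{z'}G_n$. The maps $\varphi_{U_n}$ separate the points of this orbit.

Write $\theta_s\omega=\gamma_s(\omega)\omega$ with $\gamma_s\colon K_s\to\Gamma$ Borel. There is a power of two $n_0$ such that each $\gamma_s$ is a function of $\varphi_{U_{n_0}}$ off a set of $\mu_{z'}$-measure $\eps$. Let $\mathcal U$ be the family of open subgroups between $H_{z'}$ and $U_{n_0}$. For $U\in\mathcal U$ we get maps $\alpha_s\colon G/U\to G/U$ such that $\varphi_U\theta_s=\alpha_s\varphi_U$ on $K_s$ off a set of $\mu_{z'}$-measure $\eps$. The family $\mathcal U$ and the maps $\alpha_s$ depend only on $z'$ and the scheme.

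By \eqref{atom}, the observation of Step 2 applies to $\varphi_U$ and gives a map $\varphi_U'$. For most $n$, the function $g\mapsto\varphi'_U([gz_n])$ satisfies the assumptions of Lemma~\ref{round}, with $H_{z_n}$ and with $O(\eps)$ in place of $\eps$. There are only finitely many possible outcomes of that lemma. Hence we obtain one surjection $\psi_U\colon G\to G/U$, whose level sets are the cosets of an open subgroup $\ol U$, such that for most $n$
\begin{equation}\label{psi}
\ol U\supset H_{z_n},\qquad\m\{g:\varphi_U'([gz_n])\neq\psi_U(g)\}=O(\eps).
\end{equation}
In particular $[G:\ol U]=[G:U]$, and $\psi_U(sg)=\alpha_s\psi_U(g)$ off a set of measure $O(\eps)$.

By \eqref{atom}, \eqref{psi} and weak convergence, the joint distribution of $(\psi_U,\psi_{U'})$ is within $O(\eps)$ of that of $(gU,gU')$, for all $U,U'\in\mathcal U$. Now for any two open subgroups, the coset $gU'$ is a function of $gU$ off a set of measure less than $1/2$ if and only if $U\subset U'$. This is because otherwise every coset of $U$ is split into at least two equal parts. Therefore
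\begin{equation}\label{order}
U\subset U'\iff\ol U\subset\ol{U'}\qquad(U,U'\in\mathcal U).
\end{equation}

\smallskip
STEP 4. \emph{Identification of the limit.} Put $H=\bigcap_{U\in\mathcal U}\ol U$. Each $\ol U$ contains some $G_N$, so it contains $H_{z_n}G_N$ for most $n$. Lemmas \ref{stab}(1) and \ref{props}(1) give $H\supset H(\hat\Lambda_z)$. If the sequence satisfies
\begin{equation}\label{special}
\Lambda_{z_n}[n]=\Lambda_z[n]\quad\text{for all }n,
\end{equation}
then the same argument gives $H\supset H_z$.

Let $n\geq n_0$. By Lemma~\ref{props}(4), $U_n/U_{2n}$ is elementary abelian, say of order $2^d$. So $U_n$ has $2^d-1$ subgroups of index two containing $U_{2n}$. By \eqref{order} and preservation of indices, $\ol{U_n}$ has at least $2^d-1$ subgroups of index two containing $\ol{U_{2n}}$. Their intersection has index at least $2^d$ in $\ol{U_n}$, so it equals $\ol{U_{2n}}$. Hence
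\[
\ol{U_{2n}}\supset\Phi(\ol{U_n}).
\]
Let $2^c$ be the index of $\ol{U_{n_0}}$ in $G$. For $n=2^sn_0$, Lemma~\ref{group} gives
\[
\ol{U_n}\supset\Phi^{s+c}(G)\supset G_{Cn},\qquad\text{where }C=2^{c+1}.
\]
Thus $[G:H_{z'}G_n]=[G:\ol{U_n}]\leq[G:HG_{Cn}]$. By Proposition~\ref{rigid}, $z'\in Gz$ and $H\subset H_z$. In particular $\mu_{z'}=\mu_z$, so we may and do run Step 3 with $z'=z$.

\smallskip
STEP 5. \emph{Independence of the sequence.} Assume that $t_j(z)<1$ for all $j$. By Lemma~\ref{props}(2) and density of $D$, some sequence in $D$ converging to $z$ satisfies \eqref{special}. Mark the objects obtained from it with the superscript $0$. Then $H^0=H_z$. Take any other sequence in $D$ converging to $z$, and use the superscript $1$ for it.

For $U\in\mathcal U$, the maps $\psi^0_U$ and $\psi_U^1$ carry left translation to two transitive actions of $G$ on the set $G/U$. In both of them, $s$ agrees with $\alpha_s$ on all but a proportion $O(\eps)$ of the points. By Lemma~\ref{conj} there is $a_U\in G$ such that
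\begin{equation}\label{aU}
\ol U^1=a_U\ol U^0a_U^{-1},\qquad\m\{g:\psi^1_U(g)\neq\psi^0_U(ga_U)\}=O(\eps).
\end{equation}
Let $U\subset U'$. For $i=0,1$, the map $\psi^i_{U'}$ agrees off a set of measure $O(\eps)$ with $\psi^i_U$ followed by the projection $G/U\to G/U'$. So \eqref{aU} gives $\psi^0_{U'}(ga_U)=\psi^0_{U'}(ga_{U'})$ for at least one $g$. This means that $a_U\in a_{U'}\ol{U'}^0$.

By compactness, the cosets $a_U\ol U^0$ have a common element $a$. Then
\[
aH_za^{-1}=aH^0a^{-1}=H^1\subset H_z.
\]
In a profinite group such an inclusion is an equality. By Lemma~\ref{moved}, $a\in H_z=H^0$. Hence $a_U\in\ol U^0$, and \eqref{aU} shows that $\psi_U^1=\psi_U^0$ off a set of measure $O(\eps)$, for every $U\in\mathcal U$.

Given $F$, choose $U\in\mathcal U$ and a map $f_0$ from $G/U$ to probability vectors such that $\int|F-f_0\circ\varphi_U|\,d\mu_z<\eps$. Put $f=f_0\circ\psi_U^0$. For the second sequence, \eqref{atom} gives $\int|F-f_0\circ\varphi_U'|\,d\nu=O(\eps)$, and the integrand is continuous $\nu$-almost everywhere. Using \eqref{psi} and the previous paragraph, we get
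\[
\int_G|F([gz_n])-f(g)|\,dg=O(\eps)\quad\text{for most }n.
\]
Neither $f$ nor the implied constant depends on the sequence. The estimate therefore holds at all points of $D$ near $z$.
\end{proof}

\section{Absence of markers}\label{end}

We now prove Theorem~\ref{main}. Let $(Y,\Delta)$ be as in Section~\ref{iso}. Its invariant measures are nonatomic, so it has no finite orbits. By Lemma~\ref{markers}(1), it suffices to show that it does not have small markers. Suppose that it does.

Fix $\eps$ so small that the bound in Proposition~\ref{cont} is at most $1/100$, and take the corresponding $\Omega$ and $D$. For some $l$, the set $\Omega$ contains a slice $Z_0$ obtained by fixing the coordinates in $E_1,\dots,E_l$ and fixing all the $t_j$ at values less than $1$. As a $G_l$-space, $Z_0$ is $\prod_{k>l}E_k$. Put $K=[G:G_l]$ and $\eta=1/(1000K)$, and take $F=(F_1,\dots,F_k)$ from Lemma~\ref{markers}(2).

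We first replace $F$ by a continuous function on a neighborhood of $Z_0$. Apply Proposition~\ref{cont} at the points of the compact set $GZ_0$, and combine finitely many of the resulting maps by a partition of unity. We get a $G$-invariant open set $\Omega'$ with $GZ_0\subset\Omega'\subset\Omega$, and probability vectors $f_z(g)$ depending continuously on $(z,g)\in\Omega'\times G$, such that
\[
\int_G|F([gz])-f_z(g)|\,dg\leq1/100\qquad(z\in D\cap\Omega').
\]
Put $f(z)=\int_Gf_{hz}(h^{-1})\,dh$. Then $f$ is continuous on $\Omega'$, and $f(gz)=\int_Gf_{hz}(gh^{-1})\,dh$. Since $D$ is $G$-invariant,
\begin{equation}\label{approx}
\int_G|F([gz])-f(gz)|\,dg\leq1/100\qquad(z\in D\cap\Omega').
\end{equation}

We have no control of $k$, so we reduce the dimension before applying Lemma~\ref{BU}. Let $f^1,\dots,f^k$ be the coordinates of $f$, and put
\[
m_i(z)=\int_Gf^i(gz)\,dg,\qquad c_i(z)=\sum_{j<i}m_j(z).
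\]
These functions are continuous and $G$-invariant. Let $\zeta\colon[0,1]\to\R^{16K+1}$ be the piecewise linear partition of unity with nodes at the multiples of $1/(16K)$. Every value of $\zeta$ has a coordinate at least $1/2$, and each coordinate is supported in an interval of length $1/(8K)$. Define
\[
u(z)=\sum_if^i(z)\,\zeta(c_i(z)).
\]

Let $g_1,\dots,g_K$ represent the cosets of $G_l$, and apply Lemma~\ref{BU} to the map $z\mapsto(u(g_1z),\dots,u(g_Kz))$ on $Z_0$. It gives a point $z^*$ for which $g\mapsto u(gz^*)$ is constant on every coset of $G_l$. Fix $z\in D\cap\Omega'$ so close to $z^*$ that $u(gz)$ varies by less than $1/10$ on every coset. Write $m_i=m_i(z)$ and $c_i=c_i(z)$.

Let $i(g)$ be the index of the first largest coordinate of $F([gz])$, and let $b_i$ denote the basis vectors of $\R^k$. By \eqref{approx} and the choice of $F$,
\begin{equation}\label{vertex}
\int_G|f(gz)-b_{i(g)}|\,dg\leq1/50,\qquad p_i:=\m\{g:i(g)=i\}\leq\eta.
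\end{equation}
In particular $\sum|m_i-p_i|\leq1/50$. Call $i$ \emph{light} if $m_i\leq2\eta$. For every other index we have $p_i\leq m_i-p_i$, so these indices have total weight $\sum p_i\leq1/50$.

Call $g$ \emph{good} if $i(g)$ is light and $|f(gz)-b_{i(g)}|<1/10$. By \eqref{vertex}, the good elements have measure at least $1-1/50-1/5>1/2$. So some coset of $G_l$ contains a set $A$ of good elements with $\m(A)\geq1/(2K)$.

For $g\in A$ we have $|u(gz)-\zeta(c_{i(g)})|<1/10$. Hence any two of the vectors $\zeta(c_{i(g)})$, $g\in A$, are within $3/10$ of each other, and one coordinate is positive in all of them. It follows that the numbers $c_{i(g)}$, $g\in A$, lie in an interval of length $1/(8K)$. The intervals $[c_i,c_i+m_i)$ are disjoint, and those with $i\in i(A)$ have length at most $2\eta$. Therefore
\[
\sum_{i\in i(A)}m_i\leq\frac1{8K}+2\eta<\frac1{4K}.
\]
On the other hand,
\[
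\sum_{i\in i(A)}m_i\geq\int_Af^{i(g)}(gz)\,dg\geq\frac{\m(A)}2\geq\frac1{4K}.
\]
This contradiction proves Theorem~\ref{main}. \qed

\end{document}
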